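\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Ty}{\mathit{Type}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\pair}{\mathit{pair}}
\newcommand{\fst}{\mathit{fst}}
\newcommand{\snd}{\mathit{snd}}
\newcommand{\db}{\mathbin{\|}}
\newcommand{\rc}{\rhd_{c}}
\newcommand{\re}{\rhd_{\eta}}

\begin{document}

\title{On the Definability of Dependent Pairs\\ in Calculi with a Type of All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the calculus with dependent products, a type of all types, general
recursion, algebraic data types with large dependent elimination, and identity
types with the rules J and K. In this calculus the sum $\Sigma a{:}A.B$ can be
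encoded, with its projections and their computation rules, if and only if $B$
is convertible to a term that does not mention $a$. For a generic family, every
term with the type of the second projection diverges on pairs. Hence no pure
type system, consistent or not, defines strong sums.
\end{abstract}

\section*{Introduction}

This paper determines which dependent sums can be encoded in a calculus with
$\Ty:\Ty$. An encoding of $\Sigma a{:}A.B$ is a type $S$ together with terms
$$\pair:\Pi a{:}A.\,B \to S \qquad \fst:S \to A \qquad
\snd:\Pi z{:}S.\,B[\fst~z/a]$$
such that, for variables $a$ and $b$,
\begin{itemize}
\item $\fst~(\pair~a~b)$ is convertible to $a$,
\item $\snd~(\pair~a~b)$ is convertible to $b$.
\end{itemize}
We show that an encoding exists only when $B$ does not depend on $a$, up to
conversion. The encoding is allowed to use $\eta$-conversion, recursion on terms
and on types, algebraic data types and identity types.

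When $B$ does not depend on $a$, polymorphism gives the familiar solution
$$S = \Pi Z{:}\Ty.\,(\Pi a{:}A.\,B \to Z) \to Z.$$
For a dependent $B$, this type still has a pairing and a first projection. The
second projection has to turn a term of type $B$ into a term of type
$B[\fst~z/a]$. In the Calculus of Constructions and in $\lambda P2$ this is
impossible, since it would prove the axiom of choice, which Streicher
\cite{Streicher} and Geuvers \cite{Geuvers01} showed to be underivable. These
results, like the recent ones of \cite{Geuvers26}, are obtained from
countermodels. Refined impredicative encodings \cite{AFS} take strong sums as
primitive, and dependent elimination for pure $\lambda$-encodings has been
obtained by adding new constructs, such as self types \cite{FuStump}.

With $\Ty:\Ty$ the question is of another kind. An impredicative strong sum
yields a type of all types \cite{Coquand86,HookHowe}, and one may ask whether a
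type of all types yields strong sums in return. Every type is now inhabited, so
there are always terms of the three types above, and only their computational
behaviour is in question. Underivability results do not apply, and the domain
models of these calculi \cite{Cardelli,Inversion} do contain dependent sums. As
far as we know, the question has not been answered even for the calculus with
products alone.

Our proof is syntactic. We feed $\snd$ with two pairs at once, in such a way
that types see only the first pair while computation carries both. The two
second components then come out with the same type. Terms that carry two
computations are borrowed from the study of information flow
\cite{PottierSimonet,AustinFlanagan}. Defining conversion on annotated terms
through an erasure, which spares us a new confluence proof, is a device used for
marked terms in \cite{DHW}.

\section{The Calculus}

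We choose a permissive presentation, with unannotated terms and untyped
conversion, because a negative result for it applies to the stricter ones.

\begin{definition}[Data formers]
We fix a set of {\em data formers}. Each former $D$ has an arity $n$ and a
finite set of {\em constructors}, which belong to no other former. Each
constructor $c$ of $D$ has a list $c_{1},\dots,c_{k}$ of numbers between $1$ and
$n$.
\end{definition}

The fields of $c$ in the type $D(A_{1},\dots,A_{n})$ will have the types
$A_{c_{1}},\dots,A_{c_{k}}$. The empty type, the unit type, the booleans, $A+B$
and $A \times B$ are of this form, and we assume that they are present.

\begin{definition}[Terms]
\begin{align*}
t ::={}& x \mid \Ty \mid \Pi x{:}t.\,t \mid \lambda x.t \mid t~t \mid \fix~x.t\\
\mid{}& D(\vec t\,) \mid c(\vec t\,) \mid \case(t;(\vec x.t_{c})_{c \in D})
\mid \Id(t,t,t) \mid \refl \mid \J(t,t)
\end{align*}
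The first argument of $\case$ or of $\J$ is called its {\em scrutinee}.
\end{definition}

Terms are taken up to renaming of bound variables, and $t[u/x]$ denotes
substitution.

\begin{definition}[Reduction]
The relation $\rc$ of {\em computation} is the closure under all term formers of
the rules
$$(\lambda x.t)~u \rc t[u/x] \qquad\qquad \fix~x.t \rc t[\fix~x.t/x]$$
$$\case(c(\vec u\,);(\vec x.t_{d})_{d \in D}) \rc t_{c}[\vec u/\vec x]
\quad (c \in D) \qquad\qquad \J(\refl,u) \rc u$$
The relation $\re$ is the closure of $\lambda x.\,t~x \re t$, where $x$ is not
free in $t$. We write $\rhd$ for the union of $\rc$ and $\re$, use a star for
reflexive-transitive closures, and write $\equiv$ for the equivalence generated
by $\rhd$.
\end{definition}

\begin{definition}[Typing]
The judgements $\vdash \Gamma$ and $\Gamma \vdash t:T$ are generated by the
following rules.
\end{definition}
$$\frac{}{\vdash [~]} \qquad
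\frac{\Gamma \vdash T:\Ty \quad x \notin \Gamma}{\vdash \Gamma,x{:}T} \qquad
\frac{\vdash \Gamma}{\Gamma \vdash \Ty:\Ty} \qquad
\frac{\vdash \Gamma \quad x{:}T \in \Gamma}{\Gamma \vdash x:T}$$
$$\frac{\Gamma \vdash P:\Ty \quad \Gamma,x{:}P \vdash Q:\Ty}
       {\Gamma \vdash \Pi x{:}P.Q:\Ty} \qquad
\frac{\Gamma \vdash \Pi x{:}P.Q:\Ty \quad \Gamma,x{:}P \vdash t:Q}
     {\Gamma \vdash \lambda x.t:\Pi x{:}P.Q}$$
$$\frac{\Gamma \vdash t:\Pi x{:}P.Q \quad \Gamma \vdash u:P}
       {\Gamma \vdash t~u:Q[u/x]} \qquad
\frac{\Gamma \vdash T:\Ty \quad \Gamma,x{:}T \vdash t:T}
     {\Gamma \vdash \fix~x.t:T}$$
$$\frac{\vdash \Gamma \quad (\Gamma \vdash A_{i}:\Ty)_{i}}
       {\Gamma \vdash D(\vec A):\Ty} \qquad
\frac{\Gamma \vdash D(\vec A):\Ty \quad c \in D \quad
      (\Gamma \vdash u_{j}:A_{c_{j}})_{j}}
     {\Gamma \vdash c(\vec u\,):D(\vec A)}$$
$$\frac{\Gamma \vdash e:D(\vec A) \quad \Gamma,z{:}D(\vec A) \vdash C:\Ty \quad
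  (\Gamma,x_{1}{:}A_{c_{1}},\dots,x_{k}{:}A_{c_{k}} \vdash
   t_{c}:C[c(\vec x)/z])_{c \in D}}
  {\Gamma \vdash \case(e;(\vec x.t_{c})_{c \in D}):C[e/z]}$$
$$\frac{\Gamma \vdash P:\Ty \quad \Gamma \vdash p:P \quad \Gamma \vdash q:P}
       {\Gamma \vdash \Id(P,p,q):\Ty} \qquad
\frac{\Gamma \vdash \Id(P,p,p):\Ty}{\Gamma \vdash \refl:\Id(P,p,p)}$$
$$\frac{\Gamma \vdash e:\Id(P,p,q) \quad
        \Gamma,y{:}P,z{:}\Id(P,p,y) \vdash C:\Ty \quad
        \Gamma \vdash u:C[p/y,\refl/z]}
       {\Gamma \vdash \J(e,u):C[q/y,e/z]}~(\mathrm{J})$$
$$\frac{\Gamma \vdash e:\Id(P,p,p) \quad \Gamma,z{:}\Id(P,p,p) \vdash C:\Ty
        \quad \Gamma \vdash u:C[\refl/z]}
       {\Gamma \vdash \J(e,u):C[e/z]}~(\mathrm{K})$$
$$\frac{\Gamma \vdash t:T \quad \Gamma \vdash U:\Ty \quad T \equiv U}
       {\Gamma \vdash t:U}$$

The term $\Omega = \fix~x.x$ inhabits every type. Since $\fix$ may be used at
the type $\Ty$, the calculus has recursive types, with no positivity condition.
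For instance the natural numbers are $\fix~X.\,1+X$, and their dependent
eliminator, with its usual equations, is defined from $\case$ and $\fix$.

A derivation of any pure type system becomes a derivation of this calculus when
all sorts are replaced by $\Ty$ and the domains of abstractions are erased. This
holds for $\beta$ and for $\beta\eta$-conversion, whether conversion is typed or
untyped.

\begin{prop}[Confluence]
The relation $\rhd$ is confluent on all terms.
\end{prop}

\begin{proof}
The rules form a left-linear higher-order pattern rewrite system. Its only
critical pairs are the two overlaps of $\beta$ with $\eta$, and both are
trivial. Such systems, called weakly orthogonal, are confluent \cite{OR}.
\end{proof}

\begin{prop}[Injectivity]\label{inj}
Consider the terms of the forms $\Ty$, $\Pi x{:}P.Q$, $D(\vec A)$,
$\Id(P,p,q)$ and $x~t_{1} \dots t_{k}$ with $k \geq 0$. If two of them are
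convertible, then they have the same form, with the same $D$ or the same $x$ and
$k$, and their corresponding components are convertible.
\end{prop}

\begin{proof}
They have a common reduct, and every reduction step in such a term takes place
in a component.
\end{proof}

We shall have to postpone $\eta$-steps. This is not possible for all terms,
since an $\eta$-step in a scrutinee may uncover a constructor.

\begin{definition}[Tame term]
A term is {\em tame} if no scrutinee occurring in it is an abstraction.
\end{definition}

We use two elementary facts. First, an $\eta$-step neither erases nor duplicates
an occurrence of a free variable. Second, a reduction $s \re^{*} s'$ is of one
of two kinds:
\begin{itemize}
\item[(i)] no step is at the root; then $s$ and $s'$ have the same outermost
symbol, and the immediate subterms of $s$ $\eta$-reduce to those of $s'$;
\item[(ii)] some step is at the root; then $s = \lambda y.m$ and
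$m \re^{*} s'~y$, with $y$ not free in $s'$.
\end{itemize}

\begin{prop}[Postponement]\label{post}
If every $\rc^{*}$-reduct of $s$ is tame and $s \rhd^{*} s'$, then
$s \rc^{*} u \re^{*} s'$ for some $u$.
\end{prop}

\begin{proof}
By induction on the length of the reduction, it is enough to show that if $s$ is
tame and $s \re^{*} s' \rc s''$, then $s \rc^{*} u \re^{*} s''$ for some $u$. We
argue by induction on the size of $s$.
\begin{itemize}
\item In case (ii) we have $m \re^{*} s'~y \rc s''~y$. The induction hypothesis
gives $m \rc^{*} v \re^{*} s''~y$, and we take $u = \lambda y.v$.
\item In case (i), if the redex contracted in $s'$ is not at the root, we apply
the induction hypothesis to the relevant immediate subterm.
\item In case (i), suppose that $s'$ is the contracted redex and is a $\fix$, a
$\case$ or a $\J$. The scrutinee of $s$, if there is one, is not an abstraction,
so it has the same outermost symbol as that of $s'$. Thus $s$ is a redex of the
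same kind, and its contractum $\eta$-reduces to $s''$.
\item In case (i), suppose finally that $s = f~n$, $s' = (\lambda y.m')~n'$ and
$s'' = m'[n'/y]$. Since $f \re^{*} \lambda y.m'$, we have $f = \lambda y.m$,
where either $m \re^{*} m'$ or $m \re^{*} (\lambda y.m')~y \rc m'$. Using the
induction hypothesis in the second case, we get $m \rc^{*} v \re^{*} m'$ for
some $v$. Then $s \rc m[n/y] \rc^{*} v[n/y] \re^{*} s''$. \qedhere
\end{itemize}
\end{proof}

\section{Doubled Terms}

\subsection{Definition}

We extend the syntax with a construction $t \db u$, which holds two terms of the
same type. Conversion looks at $t$ only.

\begin{definition}[Doubled terms]
{\em Doubled terms} are generated by the grammar of terms together with the
clause $t \db t$. A doubled term without $\db$ is called {\em plain}.
\end{definition}

\begin{definition}[Sides]
The plain terms $L(t)$ and $R(t)$ are defined by $L(t \db u) = L(t)$ and
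$R(t \db u) = R(u)$, both maps commuting with the other constructions. For
doubled terms, $t \equiv u$ means $L(t) \equiv L(u)$.
\end{definition}

We have $L(t[u/x]) = L(t)[L(u)/x]$, and likewise for $R$. Hence $\equiv$ is a
congruence on doubled terms, it is stable under substitution, and
proposition~\ref{inj} holds for doubled terms.

\begin{definition}[Typing of doubled terms]
We keep all the typing rules, now read with doubled terms, and add the rule
$$\frac{\Gamma \vdash t:T \qquad \Gamma \vdash u:T}{\Gamma \vdash t \db u:T}$$
\end{definition}

Every derivation of the original calculus is a derivation of this one. In the
rest of this section, $\vdash$ refers to the extended calculus.

The two terms that we put side by side will differ only by the names of some
free variables. Fix a finite set $V$ of variables and, for each $x \in V$, a new
variable $x'$. Let $V'$ be the set of these primed variables. Bound variables
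are always chosen outside $V \cup V'$.

\begin{definition}[Shape, balanced term]
The {\em shape} $|t|$ of a doubled term is obtained from $L(t)$ by replacing
each $x' \in V'$ by $x$. The term $t$ is {\em balanced} if $|t_{1}| = |t_{2}|$
for each of its subterms $t_{1} \db t_{2}$.
\end{definition}

If $t$ is balanced, then removing the primes from $R(t)$ also gives $|t|$. If
$x \notin V \cup V'$, then $|t[u/x]| = |t|[|u|/x]$, so that $t[u/x]$ is balanced
whenever $t$ and $u$ are.

\subsection{Basic properties}

\begin{prop}[Structural properties]~
\begin{itemize}
\item {\em Weakening.} If $\Gamma,\Gamma_{1} \vdash t:T$,
$\Gamma \vdash P:\Ty$ and $x$ is new, then
$\Gamma,x{:}P,\Gamma_{1} \vdash t:T$.
\item {\em Substitution.} If $\Gamma,x{:}P,\Gamma_{1} \vdash t:T$ and
$\Gamma \vdash u:P$, then $\Gamma,\Gamma_{1}[u/x] \vdash t[u/x]:T[u/x]$.
\item {\em Context conversion.} If $\Gamma,x{:}P,\Gamma_{1} \vdash t:T$,
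$\Gamma \vdash P_{1}:\Ty$ and $P \equiv P_{1}$, then
$\Gamma,x{:}P_{1},\Gamma_{1} \vdash t:T$.
\item {\em Generation.} If $\Gamma \vdash t:T$, then for some $T_{0} \equiv T$
there is a derivation of $\Gamma \vdash t:T_{0}$ that ends with a rule for the
outermost symbol of $t$.
\item {\em Validity.} If $\Gamma \vdash t:T$, then $\Gamma \vdash T:\Ty$.
\end{itemize}
\end{prop}

\begin{proof}
In this order, by the usual inductions on derivations, the first three together
with the corresponding statements for $\vdash \Gamma$. They need only that
$\equiv$ is an equivalence stable under substitution. For the new rule, one
applies the induction hypothesis to the premises.
\end{proof}

\begin{prop}[Inversion]\label{inv}~
\begin{enumerate}
\item If $\Gamma \vdash \lambda x.m:\Pi x{:}P.Q$, then
$\Gamma,x{:}P \vdash m:Q$.
\item If $\Gamma \vdash c(\vec u\,):D(\vec A)$, then $c \in D$ and
$\Gamma \vdash u_{j}:A_{c_{j}}$ for each $j$.
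\item If $\Gamma \vdash \refl:\Id(P,p,q)$, then $p \equiv q$.
\item An abstraction has no type of the form $D(\vec A)$ or $\Id(P,p,q)$.
\item If $z,y_{1},\dots,y_{k}$ are variables, any two types of
$z~y_{1} \dots y_{k}$ in $\Gamma$ are convertible.
\end{enumerate}
\end{prop}

\begin{proof}
Each item follows from generation and proposition~\ref{inj}. In the first two,
the types $P$, $Q$ and $A_{i}$ are well-formed by validity and generation, so
that conversion and context conversion apply. The last item is by induction on
$k$.
\end{proof}

Every doubled term can be written uniquely as $K\langle t_{1},\dots,t_{n}\rangle$,
where $K$ is a binary tree of symbols $\db$ and no $t_{i}$ has $\db$ as its
outermost symbol. We call $t_{1},\dots,t_{n}$, listed from left to right, its
{\em leaves}.

\begin{prop}[Leaves]\label{leaves}
Let $t = K\langle t_{1},\dots,t_{n}\rangle$, where $K$ is a tree of symbols
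$\db$ and the $t_{i}$ are arbitrary doubled terms. Then
\begin{itemize}
\item $L(t) = L(t_{1})$ and $R(t) = R(t_{n})$,
\item $t$ is balanced if and only if the $t_{i}$ are balanced and have the same
shape,
\item $\Gamma \vdash t:T$ if and only if $\Gamma \vdash t_{i}:T$ for every $i$.
\end{itemize}
\end{prop}

\begin{proof}
By induction on $K$, using generation, validity and conversion for the last
item.
\end{proof}

\subsection{Subject reduction}

The next proposition lifts a computation step from the shape to the doubled
term. The only difficulty is a $\case$ whose scrutinee has several leaves. We
merge them into one constructor term, field by field. This is well-typed because
the type of a field does not depend on the other fields.

\begin{prop}[Lifting]\label{lift}
Let $t$ be balanced, $\Gamma \vdash t:T$ and $|t| \rc s$. There is a balanced
term $\hat t$ such that
$$|\hat t| = s, \qquad \Gamma \vdash \hat t:T, \qquad
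L(t) \rc L(\hat t), \qquad R(t) \rc R(\hat t).$$
If $t$ is plain, so is $\hat t$.
\end{prop}

\begin{proof}
By induction on $t$. If $t = t_{1} \db t_{2}$, both components have the type $T$
and the shape $|t|$. We apply the induction hypothesis to each of them, with the
same $s$, and take $\hat t = \hat t_{1} \db \hat t_{2}$.

Otherwise $t$ and $|t|$ have the same outermost symbol. By generation and
validity, we may assume that the derivation ends with a rule for this symbol,
and it is enough to give $\hat t$ a type convertible to $T$.

Suppose that the redex lies in an immediate subterm of $|t|$. The corresponding
subterm $t_{0}$ of $t$ is typed by a premise of the rule. We replace it by the
term $\hat t_{0}$ given by the induction hypothesis, which has the same type and
is convertible to $t_{0}$. The same rule applies again. When $t_{0}$ is the
domain of a product we first use context conversion, and when it is the first
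argument of $\Id$ we first convert the types of the other two. The type in the
conclusion changes only when $t_{0}$ is the argument of an application or a
scrutinee, and then it remains convertible to $T$.

Suppose now that the redex is $|t|$ itself.
\begin{itemize}
\item If $t = \fix~x.m$, we take $\hat t = m[t/x]$.

\item If $t = f~u$, with $f:\Pi x{:}P.Q$ and $u:P$, then $|f|$ is an
abstraction. So $f = K\langle \lambda x.m_{1},\dots,\lambda x.m_{n}\rangle$,
where the $m_{i}$ are balanced and have the same shape. By
propositions~\ref{leaves} and~\ref{inv}, $\Gamma,x{:}P \vdash m_{i}:Q$. We take
$$\hat t = K\langle m_{1}[u/x],\dots,m_{n}[u/x]\rangle,$$
which has the type $Q[u/x]$.

\item If $t = \case(e;(\vec x.t_{d})_{d \in D})$, with $e:D(\vec A)$ and
$T = C[e/z]$, then all the leaves of $e$ begin with the same constructor:
$$e = K\langle c(u_{11},\dots,u_{1k}),\dots,c(u_{n1},\dots,u_{nk})\rangle.$$
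Each leaf has the type $D(\vec A)$, so $u_{ij}:A_{c_{j}}$ for all $i$ and $j$.
Therefore the term $v_{j} = K\langle u_{1j},\dots,u_{nj}\rangle$ is balanced and
has the type $A_{c_{j}}$. Moreover $L(c(\vec v\,)) = L(e)$ and
$R(c(\vec v\,)) = R(e)$. We take $\hat t = t_{c}[\vec v/\vec x]$. Its type
$C[c(\vec v\,)/z]$ is convertible to $T$.

\item If $t = \J(e,u)$, with $e:\Id(P,p,q)$, then all the leaves of $e$ are
$\refl$. Thus $L(e) = R(e) = \refl$, and $p \equiv q$ by
propositions~\ref{leaves} and~\ref{inv}. We take $\hat t = u$. For both rules J
and K, the type of $u$ is convertible to $T$.
\end{itemize}
In each case $\hat t$ is balanced and has the required shape and sides, by
proposition~\ref{leaves} and because $L$, $R$ and the shape commute with
substitution for bound variables.
\end{proof}

With $V$ empty and $t$ plain, this is ordinary subject reduction for $\rc$.

\begin{prop}\label{tame}
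If $t$ is balanced and well-typed, every $\rc^{*}$-reduct of $|t|$ is tame.
\end{prop}

\begin{proof}
By proposition~\ref{lift}, such a reduct is the shape of a balanced well-typed
term. If it were not tame, some scrutinee in this term would have an abstraction
among its leaves. By generation and proposition~\ref{leaves}, this abstraction
would have a data type or an identity type, which proposition~\ref{inv}
excludes.
\end{proof}

\subsection{Eta-expansions}

We do not need subject reduction for $\eta$ in general. The following case is
enough.

\begin{prop}\label{eta}
Let $t$ be balanced and $\Gamma \vdash t:T$. Let $n = z~y_{1} \dots y_{k}$,
where $z$ is any variable and $y_{1},\dots,y_{k}$ are variables outside
$V \cup V'$. If $R(t) \re^{*} n$, then $\Gamma \vdash n:T$.
\end{prop}

\begin{proof}
By induction on $t$. As before, we may assume that the derivation does not end
with a conversion. Since $R(t) \re^{*} n$, only four forms are possible.
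\begin{itemize}
\item If $t$ is a variable, then $t = n$.

\item If $t = t_{1} \db t_{2}$, we apply the induction hypothesis to $t_{2}$.

\item If $t = f~u$, with $f:\Pi x{:}P.Q$, $u:P$ and $T = Q[u/x]$, then
$k \geq 1$, $R(f) \re^{*} z~y_{1} \dots y_{k-1}$ and $R(u) \re^{*} y_{k}$. The
induction hypothesis for $f$ and for $u$ gives $\Gamma \vdash n:Q[y_{k}/x]$.
The only free variable of $R(u)$ is $y_{k}$, which is outside $V \cup V'$. As
$L(u)$ and $R(u)$ differ at most by primes, they are equal. Hence
$u \equiv y_{k}$ and $Q[y_{k}/x] \equiv T$.

\item If $t = \lambda y.m$, with $T = \Pi y{:}P.Q$ and
$\Gamma,y{:}P \vdash m:Q$, then $R(m) \re^{*} n~y$ and $y$ does not occur in
$n$. The induction hypothesis gives $\Gamma,y{:}P \vdash n~y:Q$. By generation,
$$\Gamma,y{:}P \vdash n:\Pi x{:}P_{1}.Q_{1}, \qquad P_{1} \equiv P, \qquad
Q_{1}[y/x] \equiv Q.$$
Substituting $\Omega$ for $y$, we get $\Gamma \vdash n:\Pi x{:}P_{2}.Q_{2}$,
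where $y$ occurs in neither $P_{2}$ nor $Q_{2}$. By weakening and the last item
of proposition~\ref{inv}, these two products are convertible. So
$P_{2} \equiv P$ and $Q_{2}[y/x] \equiv Q$, which gives
$\Pi x{:}P_{2}.Q_{2} \equiv T$. \qedhere
\end{itemize}
\end{proof}

\section{Recovering a Variable from a Term}

We can now show that if a variable is stored in a term and later recovered, then
its type cannot depend on anything that was hidden along with it.

\begin{theorem}\label{main}
Suppose that, in the calculus of section 1,
$$\Delta \vdash S:\Ty, \qquad \Delta,\Theta \vdash p:S, \qquad
\Delta,z{:}S \vdash q:C,$$
with $z$ not declared in $\Theta$. Let $b{:}B$ be a declaration of $\Theta$ such
that $q[p/z] \equiv b$. Then there is a term $B_{0}$ such that
$\Delta \vdash B_{0}:\Ty$ and $B \equiv B_{0}$.
\end{theorem}

\begin{proof}
Let $V$ be the set of the variables declared in $\Theta$. Let $\Theta'$, $p'$
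and $B'$ be obtained from $\Theta$, $p$ and $B$ by priming these variables. The
context $\Gamma = \Delta,\Theta,\Theta'$ is well-formed. No variable of $V$ is
free in $S$, so $p$ and $p'$ both have the type $S$ in $\Gamma$. Put
$$t = q[(p \db p')/z], \qquad T = C[p/z].$$
The term $t$ is balanced and its shape is $q[p/z]$. Since $p \db p' \equiv p$,
substitution and conversion give $\Gamma \vdash t:T$. Priming the hypothesis
gives $R(t) = q[p'/z] \equiv b'$.

By confluence, $|t| \rhd^{*} b$. By propositions~\ref{tame} and~\ref{post},
there is a term $u$ with $|t| \rc^{*} u \re^{*} b$. Applying
proposition~\ref{lift} to each computation step, we obtain a balanced term $w$
such that
$$|w| = u, \qquad \Gamma \vdash w:T, \qquad R(w) \equiv b'.$$
The term $u$ has exactly one occurrence of a free variable, namely $b$. So
$R(w)$ is $u$ or $u[b'/b]$, and it $\eta$-reduces to $b$ or to $b'$ accordingly.
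The first case is excluded, since $b$ and $b'$ are not convertible.
Proposition~\ref{eta} now gives $\Gamma \vdash b':T$. By generation,
$$B' \equiv C[p/z].$$

No variable of $V$ is free on the left, and no variable of $V'$ is free on the
right. Let $p_{0}$ be obtained from $p$ by substituting $\Omega$ for each
variable of $V$. Substituting $\Omega$ for these variables in the last equation
and then removing the primes, we get $B \equiv C[p_{0}/z]$. Substitution and
validity hold in the calculus of section 1 by the same proofs as above. They
give $\Delta \vdash p_{0}:S$ and $\Delta \vdash C[p_{0}/z]:\Ty$.
\end{proof}

\section{Dependent Sums}

\begin{definition}[Encoding]
Let $\Delta \vdash A:\Ty$ and $\Delta,a{:}A \vdash B:\Ty$. A {\em candidate} for
$\Sigma a{:}A.B$ consists of four terms having, in $\Delta$, the types
$$S:\Ty \qquad \pair:\Pi a{:}A.\,B \to S \qquad \fst:S \to A \qquad
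\snd:\Pi z{:}S.\,B[\fst~z/a].$$
It is an {\em encoding} if $\fst~(\pair~a~b) \equiv a$ and
$\snd~(\pair~a~b) \equiv b$, where $b$ is a new variable.
\end{definition}

\begin{theorem}\label{sums}
The sum $\Sigma a{:}A.B$ has an encoding if and only if $B$ is convertible to a
term in which $a$ is not free.
\end{theorem}

\begin{proof}
Given an encoding, apply theorem~\ref{main} with $\Theta = [a{:}A, b{:}B]$,
$p = \pair~a~b$ and $q = \snd~z$. Conversely, if $B$ is convertible to a term in
which $a$ is not free, then all the terms $B[u/a]$ are convertible to
$B[\Omega/a]$. The type $A \times B[\Omega/a]$, with its constructor and the two
projections defined by $\case$, is then an encoding.
\end{proof}

For example the type $\Sigma X{:}\Ty.X$ of pointed types has no encoding, and
neither has $\Sigma a{:}A.(F~a)$ when $F$ is a variable. By erasure, this holds
in every pure type system in which these families can be formed. In the same
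way, there is no type $W$ with a constructor
$\Pi a{:}A.\,(F~a \to W) \to W$ whose arguments can be recovered up to
conversion. So $W$-types cannot be encoded either, although the calculus has
arbitrary recursive types.

For a generic family we can drop the equations from the hypothesis.

\begin{definition}[Convergence]
{\em Evaluation contexts} are given by
$E ::= [~] \mid E~t \mid \case(E;\dots) \mid \J(E,t)$. A term is {\em weak head
normal} if it is not of the form $E[r]$ with $r$ a redex of one of the four
computation rules. A term {\em converges} if it has a weak head normal
$\rc^{*}$-reduct.
\end{definition}

\begin{theorem}
Let $\Delta = [A{:}\Ty,\ F{:}A \to \Ty]$. For every candidate for
$\Sigma a{:}A.(F~a)$ in $\Delta$, the term $\snd~(\pair~a~b)$ does not converge.
\end{theorem}

\begin{proof}
Let $w$ be a weak head normal reduct. By subject reduction, $w$ has a type of
the form $F~u$ in the context $\Delta,a{:}A,b{:}F~a$. Write $w = E[h]$, where
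$h$ is not an application, a $\case$ or a $\J$. Then $h$ is not a $\fix$ either.

Suppose that $h$ is not a variable. By generation and proposition~\ref{inj}, an
elimination applied to $h$ is either a redex or ill-typed. So $E$ is empty. But
then the type of $w$ is convertible to $\Ty$, to a product, to a data type or to
an identity type, and none of these is convertible to $F~u$.

So $h$ is a variable. No elimination applies to a term of type $\Ty$, $A$ or
$F~a$. Hence $w$ is one of $A$, $F$, $F~v$, $a$ and $b$, and only $b$ has a type
convertible to $F~u$. Thus $\snd~(\pair~a~b) \equiv b$. By theorem~\ref{main},
$F~a$ is convertible to a term in which $a$ is not free. This term reduces to
the normal form $F~a$, which is impossible because reduction creates no free
variable.
\end{proof}

In particular a weakly normalizing pure type system has no candidate at all for
the generic sum, whatever type is chosen for $S$, since the erasure of a
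$\beta$-normal term is weak head normal.

Our results do not cover calculi with $\eta$-rules for data types or with
primitive $W$-types. They also depend on the fact that $\J$ waits for its
scrutinee. Suppose that we add a constant
$\mathit{cast}:\Pi X{:}\Ty.\Pi Y{:}\Ty.\,X \to Y$ with the rule
$\mathit{cast}~X~X~x \rhd x$, in the manner of the non-parametric operator
considered by Girard \cite{Girard}. Then the polymorphic type $S$ of the
introduction encodes the generic sum, with
$$\pair = \lambda a.\lambda b.\lambda Z.\lambda k.\,k~a~b, \qquad
\fst = \lambda z.\,z~A~(\lambda a.\lambda b.a),$$
$$\snd = \lambda z.\,z~(F~(\fst~z))~
(\lambda a.\lambda b.\,\mathit{cast}~(F~a)~(F~(\fst~z))~b).$$
By theorem~\ref{sums}, no term of our calculus has both the type and the
computation rule of $\mathit{cast}$.

\end{document}
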